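\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\ev{\operatorname{ev}}
\newcommand\ft{\operatorname{ft}}
\newcommand\vol{\operatorname{vol}}

\title{Gromov--Witten Invariants\\ and Divisorial Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f:X\to Y$ be a birational morphism from a projective manifold onto a
variety with arbitrary canonical singularities. We show that $f^*K_Y$ is the
unique solution of a linear system built from $K_X$, the pull-back of an
ample class, the cohomology ring of $X$, and its one-point genus-0
Gromov--Witten invariants. Consequently, in every dimension, the minimal
model program with scaling is a symplectic invariant until its first flip.
In particular, symplectomorphic polarized manifolds which reach minimal
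models without flips have the same canonical volume and numerical Kodaira
dimension. The case of flips is not settled here.
\end{abstract}

\section{Formulations}

{\bf 1.1. Genus-0 Gromov--Witten invariants.}
Let $X$ be a connected complex projective manifold of dimension $n\geq 2$
with canonical class $K$. Cohomology is taken with rational coefficients. For
$0\neq\beta\in H_2(X,\Z)$, let $X_{0,m,\beta}$ be the moduli space of
degree-$\beta$ stable maps of genus 0 with $m$ marked points, and
$[X_{0,m,\beta}]$ its virtual class. We only need the one-point invariants
\[ \langle c\rangle^X_\beta:=\int_{[X_{0,1,\beta}]}\ev_1^*(c),
\qquad c\in H^{2n-2}(X). \]
The virtual dimension is $n-2-K\cdot\beta$, so they vanish unless
$K\cdot\beta=-1$.

A {\em symplectic deformation equivalence} between projective manifolds $X$
and $X'$ is a diffeomorphism under which their K\"ahler forms can be joined
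by a path of symplectic forms. It identifies cohomology rings, fundamental
classes, Chern classes and Gromov--Witten invariants \cite{LT,Siebert}, and
we suppress it from the notation. We call the equivalence {\em polarized by}
$\omega\in H^2(X)$ if the class $\omega$ is ample on both $X$ and $X'$. Any
symplectomorphism between K\"ahler forms with rational periods is an example.

{\bf 1.2. Contractions.}
Fix an ample class $\omega\in H^2(X)$. We recall the part of the minimal
model program with scaling of $\omega$ that precedes the first flip
\cite{KM}. Start with $X_0=X$, $A_0=\omega$, $t_0=0$. Suppose we have a
birational morphism $f_j:X\to X_j$ onto a normal projective variety with
canonical singularities, an ample $\Q$-Cartier class $A_j$ on $X_j$, and a
rational number $t_j$. Put
\[ t_{j+1}:=\sup\,\{\,t \mid A_j+(t-t_j)K_{X_j}\ \text{is nef}\,\}>t_j. \]
If $t_{j+1}=\infty$, then $K_{X_j}$ is nef, and the program {\em ends at a
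minimal model}. Otherwise $t_{j+1}$ is rational, and by the base-point-free
theorem
\[ A_j+(t_{j+1}-t_j)K_{X_j}=g^*A, \]
where $g:X_j\to Y$ is a morphism with connected fibers onto a normal
projective variety, $A$ is ample, and $-K_{X_j}$ is $g$-ample. There are
three cases.

If $\dim Y<n$, the program {\em ends at a fibration}. If $g$ is birational
and $K_Y$ is not $\Q$-Cartier, it {\em ends at a flip}. If $g$ is birational
and $K_Y$ is $\Q$-Cartier, the step is {\em divisorial}. In this case
$K_{X_j}-g^*K_Y$ is effective by the negativity lemma, so $Y$ has canonical
singularities, and we continue with $X_{j+1}=Y$, $A_{j+1}=A$. Note that $g$
may contract a face of any dimension, and that $X_j$ need not be
$\Q$-factorial.

Each step lowers the Picard number, so the program ends. Let
$T\in(0,\infty]$ be the last of the numbers $t_{j+1}$. The formula
\[ P(t):=f_j^*\big(A_j+(t-t_j)K_{X_j}\big),\qquad t_j\leq t\leq t_{j+1}, \]
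defines a continuous piecewise linear path of nef classes in $H^2(X)$.

{\bf 1.3. Main results.}
For $\eta\in H^2(X)$ and $k\geq0$, put
\[ U_k(\eta):=\{\,u\in H^2(X)\mid u\,\eta^{k+1}=0\,\}. \]

{\tt Theorem 1.} {\em Let $f:X\to Y$ be a birational morphism onto a normal
projective variety with canonical singularities, and let $\eta$ be the
pull-back of an ample rational class. Then $f^*K_Y$ is the unique class
$D\in H^2(X)$ satisfying the following conditions:

(i) for all $a\in H^2(X)$,
\[ \int_X (K-D)\,a\,\eta^{n-2}
=\sum_{\beta:\ \eta\cdot\beta=0}\langle a\,\eta^{n-2}\rangle^X_\beta\,; \]

(ii) $D\,u\,\eta^k=0$ for all $0\leq k\leq n-3$ and all $u\in U_k(\eta)$.

\noindent The sum in (i) has finitely many non-zero terms.}

Neither condition refers to the complex structure. Applying the theorem at
each step of the program gives:

{\tt Theorem 2.} {\em Let $X$ and $X'$ be related by a symplectic deformation
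equivalence polarized by $\omega$. Let $(P,T)$ and $(P',T')$ be their
programs with scaling of $\omega$. Then for all finite
$t\in[0,\min(T,T')]$,
\[ P(t)=P'(t)\qquad\text{and}\qquad
\vol_X(\omega+tK)=\vol_{X'}(\omega+tK). \]
If $T\neq T'$, the program which ends first ends at a flip.}

{\tt Corollary 1.} {\em Suppose that neither program ends at a flip. Then
either both end at fibrations over bases of the same dimension, or both end
at minimal models. In the second case the canonical classes of the two
minimal models have the same pull-back to $H^2(X)$. In particular, $X$ and
$X'$ have the same canonical volume and numerical Kodaira dimension. If one
of them is of general type, so is the other, and
$h^0(X,mK_X)=h^0(X',mK_{X'})$ for all sufficiently divisible $m$.}

The Kodaira dimensions are therefore equal whenever the two minimal models
satisfy abundance.

{\tt Corollary 2.} {\em Suppose that each of $c_1(X)$, $c_1(X')$ is divisible
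by an integer greater than $1$ in integral cohomology modulo torsion. Then
Theorem 2 holds with the symplectic equivalence replaced by any isomorphism
of graded rational cohomology rings which matches the canonical classes and
the chosen ample classes.}

{\bf 1.4. Remarks.}

Brown's theorem \cite{Brown} describes genus-0 invariants of a toric
fibration in terms of its base, and Iritani's theorem \cite{Iritani} does the
same for a blow-up along a smooth center. One would like such a relation for
every step of the minimal model program, where singular varieties are
unavoidable. For toric varieties this was studied by Gonz\'alez and Woodward
\cite{GW}. A basic test is whether the Kodaira dimension is a symplectic
deformation invariant. Uniruledness is one, by Koll\'ar \cite{Kollar} and
Ruan \cite{Ruan}. The closest work known to us is by Wu \cite{Wu}. He states
the general question and answers it for threefolds obtained from smooth
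minimal models by blowing up points. He also recovers the pull-back of the
canonical class under a sequence of smooth blow-ups, assuming that the
$K$-negative classes with non-zero invariants span exactly the contracted
homology. Theorem 1 needs no such assumption and allows any canonical
singularities.

Our results fall short of answering the general question, in two ways. The
equivalence must match a pair of ample classes, and we cannot continue the
comparison through a flip of either variety. We also recover only classical
data of the singular models, not their quantum cohomology.

The proof avoids counting curves at complicated singular points. An
exceptional divisor whose image has codimension at least 3 makes hard
Lefschetz fail for $\eta$, and so is visible in the cup product. A divisor
whose image has codimension 2 is visible on a surface section, where the
curves can be counted. The first principle is not new. It appears in the work
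of Luo \cite{Luo} and of de Cataldo and Migliorini \cite{dCM}. Related ideas
were used by Wi\'sniewski \cite{Wis} for nef values in families, by Wilson
\cite{Wilson} for Calabi--Yau threefolds, and by Cascini and Tasin \cite{CT}
for Chern numbers of threefolds. What we add is that the two kinds of
information together determine $f^*K_Y$, in a form that can be iterated.

Condition (i) is proved in Section 2. Condition (ii) and uniqueness are
proved in Section 3. Section 4 derives Theorem 2 and the corollaries, and
Section 5 gives examples.

\section{Surfaces}

Both conditions of Theorem 1 are homogeneous in $\eta$. In Sections 2 and 3
we may therefore assume that $\eta=c_1(L)$, where $L=f^*A$ for a very ample
line bundle $A$ on $Y$.

{\bf 2.1. The two-dimensional case.}

{\tt Proposition 1.} {\em Let $g:S\to Z$ be a birational morphism from a
smooth projective surface onto a normal projective surface with canonical
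singularities, and let $\eta$ be the pull-back of an ample class. Then for
$a\in H^2(S)$,
\[ \sum_{\beta:\ \eta\cdot\beta=0}\langle a\rangle^S_\beta
=\int_S(K_S-g^*K_Z)\,a, \]
and only finitely many terms are non-zero.}

{\em Proof.} The singularities of $Z$ are Du Val. Its minimal resolution
$S_0\to Z$ is crepant, and $g$ factors through a composition $S\to S_0$ of,
say, $r$ blow-ups of points.

We first move these points into general position. Let $B_0$ be a point and
$\mathcal S_0=S_0$. Inductively, put $B_{i+1}=\mathcal S_i$, and let
$\mathcal S_{i+1}$ be the blow-up of $\mathcal S_i\times_{B_i}\mathcal S_i$
along the diagonal. Then $\mathcal S_r\to B_r$ is a smooth projective family
over a connected base. Its fibers are all the $r$-fold iterated blow-ups of
$S_0$, and it carries a morphism to $S_0$ restricting to the blow-down on
each fiber. Hence the classes $\eta$ and $K_S-g^*K_Z$ extend over the family.
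Transport $a$ along a path in $B_r$. By deformation invariance of both sides,
we may assume that $S$ is the blow-up of $r$ distinct points, none of which
lies on a curve contracted by $S_0\to Z$. Let $e_1,\dots,e_r$ be the
exceptional curves, so that $K_S-g^*K_Z=\sum e_i$.

A stable map with $\eta\cdot\beta=0$ has its image in one fiber of $g$. A
positive-dimensional fiber is either some $e_i$ or a union of curves on which
$K_S$ has degree zero. Thus $K_S\cdot\beta=-1$ forces $\beta=e_i$ for some
$i$. The only unpointed stable map in this class is the embedding of $e_i$.
Its normal bundle is $\mathcal O(-1)$, so it is rigid and unobstructed. The
divisor equation gives $\langle a\rangle^S_{e_i}=a\cdot e_i$, and summing
over $i$ proves the formula.

{\bf 2.2. Restriction to a surface.}
Let $Z\subset Y$ be the intersection of $n-2$ general members of $|A|$. Put
$S=f^{-1}(Z)$, with inclusion $i:S\to X$ and projection $g:S\to Z$. By
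Bertini's theorems, $S$ is a smooth irreducible surface, $Z$ is normal, and
$g$ is birational. General hyperplane sections of a variety with canonical
singularities have canonical singularities \cite[Lemma 5.17]{KM}, so
Proposition 1 applies to $g$. Adjunction on $X$ and on $Y$ gives
\[ K_S-g^*K_Z=i^*(K-f^*K_Y). \]

We use the following theorem of Kim, Kresch and Pantev \cite{KKP}. If $S$ is
the smooth zero locus of a regular section of a globally generated vector
bundle $V$ on $X$, then
\[ \sum_{\beta':\ i_*\beta'=\beta} i_*[S_{0,1,\beta'}]
=Euler\big((\ft_2)_*\ev_2^*V\big)\cap[X_{0,1,\beta}], \]
where $\ft_2:X_{0,2,\beta}\to X_{0,1,\beta}$ is the universal curve.

Take $V=L^{\oplus(n-2)}$, and suppose $\eta\cdot\beta=0$. Since $L$ is nef,
it has degree zero on every component of every stable map of degree $\beta$.
These curves have genus 0, so $L$ is trivial on them. Evaluation at the
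marked point therefore identifies $(\ft_2)_*\ev_2^*L$ with $\ev_1^*L$. The
Euler class becomes $\ev_1^*\eta^{n-2}$, and we obtain
\[ \langle a\,\eta^{n-2}\rangle^X_\beta
=\sum_{\beta':\ i_*\beta'=\beta}\langle i^*a\rangle^S_{\beta'}. \]
A non-zero effective class on $S$ has non-zero image in $H_2(X,\Z)$. Summing
over $\beta$ and applying Proposition 1, we find a finite sum
\[ \sum_{\beta:\ \eta\cdot\beta=0}\langle a\,\eta^{n-2}\rangle^X_\beta
=\int_S i^*\big((K-f^*K_Y)\,a\big)=\int_X(K-f^*K_Y)\,a\,\eta^{n-2}. \]
Thus $f^*K_Y$ satisfies condition (i).

\section{Kernels}

{\bf 3.1. Negativity.}
Let $Y^\circ\subset Y$ be the largest open set over which $f$ is an
isomorphism. We regard it also as an open subset of $X$. Since $Y$ is normal,
$Y\setminus Y^\circ$ has codimension at least 2. The {\em exceptional
divisors} are the prime divisors contained in $X\setminus Y^\circ$. Fix a
very ample class $h$ on $X$.

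{\tt Lemma.} {\em Let $G=\sum c_E E$ be a rational combination of exceptional
divisors, with coefficients not all zero. Let $d$ be the largest dimension of
$f(E)$ over those $E$ with $c_E\neq0$. Then}
\[ \int_X G^2\,\eta^d\,h^{n-2-d}<0. \]

{\em Proof.} We have $d\leq n-2$. Let $\Sigma\subset X$ be the intersection
of the preimages of $d$ general members of $|A|$ with $n-2-d$ general
hyperplane sections of class $h$. It is a smooth irreducible surface meeting
$Y^\circ$, so $f$ maps it birationally onto its image.

If $\dim f(E)<d$, then $E$ misses $\Sigma$. If $\dim f(E)=d$, the first $d$
divisors cut $E$ in a non-empty finite union of fibers of $E\to f(E)$, each
of dimension $n-1-d$. Hence $E\cap\Sigma$ is a non-empty curve contracted by
$f$. Distinct divisors intersect in codimension 2, so these curves have no
common components. Therefore $G|_\Sigma$ is a non-zero divisor supported on
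contracted curves. The intersection matrix of curves contracted by a
birational morphism of surfaces is negative definite \cite{Mumford}, and the
inequality follows.

In particular, the classes of exceptional divisors are linearly independent.

{\bf 3.2. The spaces $U_k$.}
The next statement is essentially known (see \cite{Luo,dCM}). We include a
proof, since we need it for all of $H^2(X)$. Indeed, a class that is
algebraic for one complex structure is not a priori algebraic for another.

{\tt Proposition 2.} {\em For $0\leq k\leq n-3$, the space $U_k(\eta)$ is
spanned by the classes of exceptional divisors $E$ with $\dim f(E)\leq k$.
Moreover, $u\,\eta^k f^*x=0$ for all $u\in U_k(\eta)$ and $x\in H^2(Y)$.}

{\em Proof.} Let $\dim f(E)\leq k$. A product of $k+1$ classes from $H^2(Y)$
restricts to zero on $f(E)$. By the projection formula, its pull-back
annihilates the class of $E$. Thus $E\in U_k(\eta)$ and $E\,\eta^kf^*x=0$. It
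remains to show that every $u\in U_k(\eta)$ is a combination of such
divisors. Note that $u\,\eta^{n-2}=0$, because $k+1\leq n-2$.

Let $\sigma$ be the holomorphic 2-form representing the $(2,0)$-part of $u$.
Comparing Hodge types gives $\int_X\sigma\bar\sigma\eta^{n-2}=0$. The class
$\eta$ is represented by the pull-back of a Fubini--Study form, which is
semi-positive on $X$ and positive on $Y^\circ$. The integrand is then
non-negative, and positive at points of $Y^\circ$ where $\sigma\neq0$. Hence
$\sigma=0$, and $u$ has type $(1,1)$.

On the surface $S$ of 2.2 we have
\[ \int_Su^2=0,\qquad\int_Su\,\eta=0,\qquad\int_S\eta^2>0. \]
By the Hodge index theorem, $u|_S=0$.

Now apply the Lefschetz theorem for quasi-projective manifolds
\cite[Part II, 1.2 and 5.1]{GM}: if $W\subset\PP^N$ is smooth, connected and
locally closed, of dimension $m$, and $H$ is a general hyperplane, then
$H^i(W)\to H^i(W\cap H)$ is injective for $i\leq m-1$. Using it with $i=2$
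and $m=n,n-1,\dots,3$, we see that $H^2(Y^\circ)\to H^2(Y^\circ\cap S)$ is
injective. Thus $u$ vanishes on $Y^\circ$. The kernel of
$H^2(X)\to H^2(Y^\circ)$ is the image of $H_{2n-2}(X\setminus Y^\circ)$, so
$u$ is a rational combination of exceptional divisors.

Suppose $u\neq0$, and let $d$ be as in the Lemma. If $d\geq k+1$, then
$u\,\eta^d=0$, which contradicts the Lemma. Hence $d\leq k$.

{\bf 3.3. Completing the proof of Theorem 1.}
Taking $x=K_Y$ in Proposition 2 shows that $f^*K_Y$ satisfies (ii).

Let $G$ be the difference of two solutions of (i) and (ii). Condition (i) and
Poincar\'e duality give $G\,\eta^{n-2}=0$. For $n=2$ this says $G=0$. For
$n\geq3$ it says $G\in U_{n-3}(\eta)$. Suppose $G\neq0$. By Proposition 2,
$G$ is a combination of exceptional divisors whose images have largest
dimension $d\leq n-3$, and then $G\in U_d(\eta)$. Apply (ii) to each of the
two solutions with $k=d$ and $u=G$, and subtract. The result is
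$G^2\eta^d=0$, contradicting the Lemma.

\section{Recursion}

{\bf 4.1. Proof of Theorem 2.}
We have $P(0)=P'(0)=\omega$. Let $s$ be the supremum of those
$t\leq\min(T,T')$ for which the two paths agree on $[0,t]$, and suppose that
$s<\min(T,T')$. If $s>0$ and both paths were linear near $s$, they would
agree beyond $s$. So $s$ is one of the numbers $t_j$ or $t'_l$, and in
particular it is rational.

Choose $j$ and $l$ with $t_j\leq s<t_{j+1}$ and $t'_l\leq s<t'_{l+1}$. The
class $\eta:=P(s)=P'(s)$ is the pull-back of an ample rational class from
$X_j$, and also of one from $X'_l$. The systems (i), (ii) for $f_j$ and for
$f'_l$ involve the same ring, the same classes $K$ and $\eta$, and the same
Gromov--Witten invariants. By the uniqueness in Theorem 1,
\[ f_j^*K_{X_j}=(f'_l)^*K_{X'_l}. \]
These are the slopes of $P$ and $P'$ just to the right of $s$. The paths
therefore agree beyond $s$, a contradiction. By continuity they also agree at
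$\min(T,T')$ when it is finite.

For $t_j\leq t\leq t_{j+1}$, write $N_i=K-f_i^*K_{X_i}$. Then
\[ \omega+tK-P(t)=\sum_{i<j}(t_{i+1}-t_i)\,N_i+(t-t_j)\,N_j. \]
Each $N_i$ with $i\leq j$ is represented by an effective $f_j$-exceptional
divisor. Adding such a divisor to a pull-back from $X_j$ does not change the
volume. Since $P(t)$ is nef,
\[ \vol_X(\omega+tK)=\int_XP(t)^n. \]
The same formula holds for $X'$, so the volumes are equal.

Finally, if $T<T'$, then $\int P(T)^n=\int P'(T)^n>0$. The last contraction
in the program of $X$ is then birational, so that program ends at a flip.

{\bf 4.2. Proofs of the corollaries.}
If neither program ends at a flip, then $T=T'$ by Theorem 2. When $T$ is
finite, both end at fibrations. The dimension of each base is the largest $k$
with $P(T)^k\neq0$.

When $T=\infty$, both end at minimal models $Y$ and $Y'$. The common slope
$D$ of $P$ and $P'$ for large $t$ is the pull-back of $K_Y$ and also of
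$K_{Y'}$. The canonical volume of either variety is $\int D^n$, and the
numerical Kodaira dimension is the largest $k$ with $D^k\neq0$. Suppose
$\int D^n>0$, and let $m\geq2$ be such that $mK_Y$ and $mK_{Y'}$ are Cartier.
Canonical singularities are rational, so Kawamata--Viehweg vanishing and
Riemann--Roch give
\[ h^0(X,mK_X)=h^0(Y,mK_Y)=\chi(Y,mK_Y)
=\int_Xe^{mD}\operatorname{td}(X). \]
The same formula holds for $X'$, and the Todd classes agree. This proves
Corollary 1.

Under the hypothesis of Corollary 2, no integral class $\beta$ on either
manifold has $K\cdot\beta=-1$. Condition (i) then reads
$(K-D)\,\eta^{n-2}=0$. The system (i), (ii) now depends only on the graded
ring and on the classes $K$ and $\eta$, so the argument of 4.1 identifies $P$
with $P'$. The volumes are $\int P^n$ and $\int (P')^n$. They are compared
through the given isomorphism in top degree, and are equal as numbers when it
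matches the fundamental classes.

\section{Examples}

{\bf 5.1. One divisor.}
Suppose that $f$ has a single exceptional divisor $E$, and put
$k=\dim f(E)$. If $k\leq n-3$, then $U_k(\eta)$ is the line spanned by $E$.
For any non-zero $u$ in this line, condition (ii) gives
\[ f^*K_Y=K-\frac{\int_XK\,u\,\eta^k\,h^{n-2-k}}
{\int_Xu^2\,\eta^k\,h^{n-2-k}}\ u. \]
If $k=n-2$, all the spaces in (ii) vanish. Multiplication by $\eta^{n-2}$ is
then injective on $H^2(X)$, and the curve count (i) alone determines
$f^*K_Y$. In neither case is anything assumed about the singularities of $E$.

{\bf 5.2. Cones over Grassmannians.}
Let $C$ be the projective cone over the Grassmannian $Gr(2,m)$, $m\geq5$, in
its Pl\"ucker embedding, and let $H$ be the hyperplane class. Let $Y$ be the
double cover of $C$ branched along a general hypersurface of degree $2b$,
where $b>m+1$. Then $K_Y=(b-m-1)H$ is ample, and $Y$ has two singular points.
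They are not complete intersection singularities. Their links are simply
connected, so they are not quotient singularities either.

Let $f:X\to Y$ blow up both points, and let $E$ be the sum of the two
exceptional divisors. Then $K=f^*K_Y+(m-1)E$. For small rational
$\epsilon>0$, the class $\omega=f^*H-\epsilon E$ is ample. Its program has
one divisorial step, at $t_1=\epsilon/(m-1)$, and ends at the minimal model
$Y$. Corollary 1 therefore applies to every $X'$ which is equivalent to $X$
with polarization $\omega$ and whose program does not end at a flip. Such an
$X'$ is of general type, with canonical volume $K_Y^{2m-3}$.

\end{document}
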